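\documentclass[12pt,leqno,twoside,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\ud}{udim}
\DeclareMathOperator{\rann}{rann}
\DeclareMathOperator{\lann}{lann}
\DeclareMathOperator{\len}{length}

\begin{document}
\title{\bf GOLDIE CONDITIONS FOR ORE EXTENSIONS OVER NONSINGULAR RINGS
AND OVER PRIME RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\si$ be an injective endomorphism and $\de$ a $\si$-derivation of a ring
$R$. We show that if $R$ is left nonsingular and left Goldie, then so is
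$R[x;\si,\de]$. The uniform dimension cannot increase, and we determine
exactly when it is preserved. Having a left artinian quotient ring also passes
from $R$ to $R[x;\si,\de]$. For prime rings, on the other hand, the uniform
dimensions of $R$ and $R[x;\si,\de]$ can be prescribed arbitrarily. In
particular, a question of Mushrub has a negative answer.
\end{abstract}

\section{Introduction}

Rings are associative and, unless stated otherwise, have a unity which is
preserved by homomorphisms. We fix a ring $R$, an injective endomorphism $\si$
and a $\si$-derivation $\de$ of $R$. We write $S=R[x;\si,\de]$ for the Ore
extension, in which $xr=\si(r)x+\de(r)$. Modules are left modules, and $\ud$ is
the left uniform dimension, which is an integer or $\infty$.

Shock \cite{Sh} proved that $R$ and $R[x]$ have the same uniform dimension.
For derivations the problem was studied by Bell and Goodearl \cite{BG} and by
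Grzeszczuk \cite{Gr}, who obtained equality for nonsingular rings. The case of
an automorphism $\si$ is treated in \cite{Ma}, \cite{LM1} and \cite{Ng}. For
$\si$ which need not be onto, Leroy and Matczuk \cite{LM} proved that if $R$
is semiprime left Goldie, then so is $S$, and $\ud S=\ud R$. Their hypothesis
consists of three conditions: $R$ is semiprime, $R$ is left nonsingular, and
$\ud R$ is finite. Our purpose is to find out what happens when either of the
first two is dropped.

Semiprimeness can be dropped. If $R$ is left nonsingular and $\ud R$ is
finite, then $S$ is a left nonsingular left Goldie ring and $\ud S\leq\ud R$.
Equality holds if and only if $R\si(I)$ is essential for every essential left
ideal $I$ of $R$, so it does not depend on $\de$ (Theorem \ref{main}). The
proof uses an inequality between lengths which is valid for all rings (Theorem
\ref{length}). The same method shows that $S$ has a left artinian quotient
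ring whenever $R$ has one (Theorem \ref{artinian}). For $\de=0$ this is due to
Jategaonkar \cite{Ja}. Some hypothesis besides the Goldie conditions is
needed, since Kerr \cite{Ke} found a Goldie ring $R$ for which $R[x]$ is not
Goldie.

Nonsingularity cannot be dropped. Mushrub \cite{Mu} asked whether
$\ud R[x;\si]=\ud R$ for every semiprime ring $R$ of finite uniform dimension.
The theorem of \cite{LM} settles this for rings with the ACC on left
annihilators, and we know of no later progress. We show that the answer is
negative even for prime rings, and we find all the values that can occur
(Theorem \ref{pairs}). For prime $R$, the pair $(\ud R,\ud S)$ can be any
$(n,m)$ with $1\leq n,m\leq\infty$. It can be realized with $\de=0$ precisely
when $m\leq n$, and with $\si$ an automorphism precisely when $m\geq n$.

In Section 2 we use the Jordan extension to locate, in a nonsingular ring, two
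ideals which are stable under $\si$ and $\de$. Section 3 contains the
constructions of prime rings. The theorems are proved in Section 4.

\section{Jordan Extensions of Nonsingular Rings}

We denote by $A$ the Jordan extension of $R$ (cf. \cite{Jo}). Thus $A$ is an
over-ring of $R$ on which $\si$ is an automorphism, and
$A=\bigcup_{j\geq0}\si^{-j}(R)$. For an additive subgroup $X$ of $R$, $X[x]$
is the set of polynomials $\sum a_jx^j\in S$ with all $a_j\in X$. The left
singular ideal of a ring $B$ is denoted by $Z(B)$, and its classical left
quotient ring by $Q(B)$.

Besides Goldie's theorem and the basic facts on localization (cf. \cite{MR}),
we need the following known results.

\begin{prop}\label{known}
\begin{enumerate}
\item {\rm(\cite[Theorem 3.8]{LM})} If $R$ is semiprime left Goldie, then so
is $S$.
\item {\rm(\cite{Mu}; see \cite[Lemma 3.2]{LM})} $\ud R[x;\si]=\ud A$.
\item {\rm(\cite[Proposition 2.4]{Ja})} Suppose that $Q(R)$ exists and is left
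artinian, and let $\C$ be the set of regular elements of $R$. Then
$\si(\C)\subseteq\C$. Consequently $\si$ and $\de$ extend to $Q(R)$, the set
$\C$ is left Ore in $S$, and $\C^{-1}S=Q(R)[x;\si,\de]$.
\item {\rm(\cite{La})} Nil subrings of a left Goldie ring are nilpotent.
\end{enumerate}
\end{prop}

Three elementary facts will be used without comment. The right annihilator of
a nilpotent ideal is an essential left ideal. An ideal with zero right
annihilator is an essential left ideal. An ascending union of subrings of
uniform dimension at most $m$ has uniform dimension at most $m$.

Let $M$ be a module over a ring $B$. A \emph{flag of length $k$} in $M$ is a
chain of submodules $0=M_0\subset M_1\subset\dots\subset M_k$ together with
nonzero homomorphisms $\varphi_i\colon M_i\to B$ such that
$\varphi_i(M_{i-1})=0$ for $1\leq i\leq k$. Let $\ell_B(M)$ be the supremum of
the lengths of flags in $M$, and put $\ell(B)=\ell_B(B)$. This is the length
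relative to the Lambek torsion theory, but only the definition will be used.
Note that $\ell_B(I)\geq1$ for every nonzero left ideal $I$.

\begin{lemma}\label{flags}
Let $B$ be a ring. Then:
\begin{enumerate}
\item $\ell_B(M)=\ell_B(L)+\ell_B(M/L)$ for all $B$-modules $L\subseteq M$.
\item $\ud B\leq\ell(B)$, and a chain of left annihilators in $B$ has at most
$\ell(B)$ proper inclusions. So, if $\ell(B)$ is finite, then $B$ is left
Goldie and has both chain conditions on left and on right annihilators.
\item If $B$ is left nonsingular, then $\ell(B)=\ud B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A flag in $L$ followed by the preimage of a flag in $M/L$ is a flag in
$M$. Conversely, take a flag in $M$. The indices $i$ with
$\varphi_i(L\cap M_i)\neq0$ give a flag in $L$ with terms $L\cap M_i$. For the
remaining indices, $\varphi_i$ factors through $(M_i+L)/L$, and these give a
flag in $M/L$.

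(2) A direct sum of $k$ nonzero left ideals gives a flag of length $k$ by
means of the projections. If $L'\subsetneq L$ are left annihilators, then
right multiplication by a suitable element kills $L'$ but not $L$.

(3) In a flag in $B$ the module $M_i/M_{i-1}$ is not singular, so $M_{i-1}$ is
not essential in $M_i$. Hence $\ud M_k\geq k$.
\end{proof}

\begin{lemma}\label{jordan}
Suppose that $\ell(R)$ is finite. Then:
\begin{enumerate}
\item $\ell(A)\leq\ell(R)$.
\item If $X\subseteq A$ and $\si(X)=X$, then
$\rann_A(X\cap\si^j(R))=\rann_A(X)$ for all $j\in\mathbb Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given a flag of length $k$ in $A$, choose $a_i\in M_i$ with
$\varphi_i(a_i)\neq0$. Some subring $R'=\si^{-j}(R)\simeq R$ contains all the
$a_i$ and $\varphi_i(a_i)$. The modules $R'a_1+\dots+R'a_i$, with the
restrictions of the $\varphi_i$, form a flag in $R'$.

(2) By (1), $A$ has the DCC on right annihilators, so the equality holds for
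one value of $j$. Applying powers of $\si$ we obtain it for all $j$.
\end{proof}

\begin{lemma}\label{descent}
If $A$ is semiprime left Goldie, then $R$ is semiprime.
\end{lemma}
\begin{proof}
Let $Q_1,\dots,Q_s$ be the simple components of $Q=Q(A)$. A minimal left ideal
of $Q_i$ meets $A$ in a nonzero left ideal, which is not nil. So there is a
non-nilpotent $u_i\in A\cap Q_i$ such that $Qu_i$ is simple. Put
$X=\sum_iAu_iA$. Then $QX$ is an ideal of $Q$ containing every $u_i$, so
$QX=Q$. Thus $\rann_A(X)=0$ and, by semiprimeness, $\lann_A(X)=0$. By the DCC
on annihilators, there is a finite set $F\subseteq A$ such that
$\bigcup_iu_iF$ has zero right annihilator and $\bigcup_iFu_i$ has zero left
annihilator in $A$.

Choose $R'=\si^{-j}(R)$ containing $F$ and all the $u_i$, and let
$0\neq a\in R'$. Then $y=u_ifaf'u_{i'}\neq0$ for some $f,f'\in F$ and some
$i,i'$. Necessarily $i=i'$. Since $Qu_i^2=Qu_i$, the elements $u_i^2$ and
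$u_i$ have the same right annihilator, whence $u_iy\neq0$. So right
multiplication by $y$ is a nonzero endomorphism of the simple module $Qu_i$,
and $y$ is not nilpotent. As $y\in R'aR'$, the ring $R'\simeq R$ is semiprime.
\end{proof}

The next proposition is the key to the nonsingular case.

\begin{prop}\label{structure}
Let $R$ be left nonsingular with $\ud R<\infty$. There is an ideal $H$ of $R$
such that, with $Y=\rann_R(H)$:
\begin{enumerate}
\item $H$ and $Y$ are stable under $\si$ and $\de$, and $\si$ induces an
injective endomorphism of $R/H$.
\item $R/H$ is semiprime left Goldie.
\item $\rann_R(Y)=0$, so $Y$ is an essential left ideal, and $Y$ is a
torsion-free $R/H$-module.
\item $Y$ contains an element $c$ which is regular modulo $H$, and
$\rann_R(cR)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemmas \ref{flags} and \ref{jordan}, $A$ is left Goldie and has both chain
conditions on annihilators. Its prime radical $P$ is therefore nilpotent, and
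$\si(P)=P$. Put $E=\rann_A(P)$. By Lemma \ref{jordan}(2),
$E\cap R=\rann_R(P\cap R)$, which is an essential left ideal of $R$. If
$a\in A$ and $Ea=0$, choose $j$ with $\si^j(a)\in R$. Then $E\si^j(a)=0$, so
$\si^j(a)\in Z(R)=0$. Hence $E$ and all its powers have zero right annihilator
in $A$.

Take a power $F=E^k$ at which the ascending chain $\lann_A(E^k)$ has become
constant, and set
$$H'=\lann_A(F)=\lann_A(FE)=\lann_A(F^2).$$
The ideals $F$ and $H'$ are mapped onto themselves by $\si$.

We claim that $A/H'$ is semiprime left Goldie. If $X$ is an ideal of $A$ with
$X^2\subseteq H'$, then $(XF)^2\subseteq X^2F=0$. So $XF\subseteq P$, whence
$XFE=0$ and $X\subseteq H'$. Next, $H'$ is the left annihilator of a finite
subset of $F$. Thus $A/H'$ embeds in a free $A$-module of finite rank and has
finite uniform dimension. Finally, the left annihilator of the image of a set
$X$ in $A/H'$ has preimage $\lann_A(XF)$, which gives the ACC.

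Since $\lann_A(F^2)=H'$, the image of $F$ in the semiprime ring $A/H'$ has
zero annihilator. It is therefore essential, and some $c\in F$ is regular
modulo $H'$. Replacing $c$ by a suitable $\si^j(c)$, we may assume that
$c\in R$.

Put $H=H'\cap R$. Then $\si$ induces an injective endomorphism of $R/H$, whose
Jordan extension is $A/H'$. So $R/H$ is semiprime by Lemma \ref{descent}, and
it inherits the ACC on left annihilators. Moreover $\lann_R(c)=H$, so
$R/H\simeq Rc$ has finite uniform dimension. This proves (2).

The ideal $Y$ contains $F\cap R$, whose right annihilator is zero by Lemma
\ref{jordan}(2). Suppose that $by=0$, where $y\in Y$ and $b\in R$ is regular
modulo $H$. Then $y$ is killed by $Rb+H$. This left ideal is essential in $R$,
being the preimage of an essential left ideal of $R/H$. So $y=0$, and (3)
follows. If $cRr=0$, then $cYr=0$, and (3) gives first $Yr=0$ and then $r=0$.
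This proves (4).

It remains to check stability. By Lemma \ref{jordan}(2), both $H$ and
$\si(H)=H'\cap\si(R)$ have right annihilator $\rann_A(H')$ in $A$. Hence
$$Y=R\cap\rann_A(H')=\rann_R(\si(H)),$$
and in particular $\si(Y)\subseteq Y$. For $h\in H$ and $y\in Y$ we have
$$0=\de(hy)=\si(h)\de(y)+\de(h)y.$$
Taking $y=c$ we get $\de(h)c\in H$, so $\de(h)\in H$. The identity now reduces
to $\si(h)\de(y)=0$ for all $h\in H$, that is, $\de(y)\in Y$.
\end{proof}

\section{Prime Extensions}

Prime rings with nonzero singular ideal have long been known (cf. \cite{Law},
\cite{Br}). We need a supply of them which carry prescribed maps. In this
section $K$ is a field and all maps are $K$-linear. For a $K$-algebra $B$ and
a $B$-bimodule $X$, $B\ltimes X$ is the trivial extension, that is,
$B\oplus X$ with $X^2=0$.

Let $\si$ be an automorphism of $B$. We regard $B\otimes_KB$ as a bimodule in
the usual way. We make the dual space $B^*$ a bimodule by
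$$(fa)(u)=f(au),\qquad(af)(u)=f(u\si^{-1}(a))\qquad(f\in B^*,\ a,u\in B).$$

\begin{lemma}\label{trivial}
Let $\si$ be an automorphism and $\de$ a $\si$-derivation of $B$, and let $X$
be $B\otimes_KB$ or $B^*$. Then $\si$ and $\de$ extend to an automorphism and
a $\si$-derivation of $B\ltimes X$ under which $X$ is stable.
\end{lemma}
\begin{proof}
On $B\otimes_KB$ put
$$\si(u\otimes v)=\si(u)\otimes\si(v),\qquad
\de(u\otimes v)=\si(u)\otimes\de(v)+\de(u)\otimes v.$$
The required identities are immediate. On $B^*$ put $\si(f)=f\si^{-1}$ and
$\de(f)=-f\si^{-1}\de$, where juxtaposition of maps means composition. Then
$\si$ is multiplicative, and
\begin{align*}
(\si(f)\de(a)+\de(f)a)(u)&=f\si^{-1}\bigl(\de(a)u-\de(au)\bigr)\\
&=-f\bigl(a\si^{-1}\de(u)\bigr)=\de(fa)(u),\\
(\si(a)\de(f)+\de(a)f)(u)&=f\si^{-1}\bigl(\si(u)\de(a)-\de(ua)\bigr)\\
&=-f\si^{-1}\bigl(\de(u)a\bigr)=\de(af)(u).\qedhere
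\end{align*}
\end{proof}

\begin{prop}\label{hull}
Let $B=Ke_1\oplus\dots\oplus Ke_n\oplus J$ be a $K$-algebra, where $J$ is a
locally nilpotent ideal and the $e_j$ are nonzero orthogonal idempotents with
sum $1$. Let $\si$ be an automorphism and $\de$ a $\si$-derivation of $B$.
Then $\si$ and $\de$ extend to an automorphism and a $\si$-derivation of an
over-algebra $\widehat B$ such that:
\begin{enumerate}
\item $\widehat B=Ke_1\oplus\dots\oplus Ke_n\oplus\widehat J$, where
$\widehat J\supseteq J$ is a locally nilpotent ideal.
\item $\widehat B$ is prime and $\ud\widehat B=n$.
\item $\ud\widehat B[x;\si,\de]\leq\dim_KB$.
\end{enumerate}
\end{prop}
\begin{proof}
Using Lemma \ref{trivial}, define $B_0=B$ and
$$B_{2i+1}=B_{2i}\ltimes(B_{2i}\otimes_KB_{2i}),\qquad
B_{2i+2}=B_{2i+1}\ltimes B_{2i+1}^*.$$
Let $\widehat B=\bigcup_iB_i$. We have $B_i=B\oplus I_i$, where the sum $I_i$
of the adjoined bimodules is a nilpotent ideal of $B_i$, stable under
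$\si^{\pm1}$ and $\de$. The ideal $J\oplus I_i$ of $B_i$ is locally nilpotent,
and (1) follows.

(2) For nonzero $a,b\in B_{2i}$ we have $a(1\otimes1)b=a\otimes b\neq0$ in
$B_{2i+1}$. So $\widehat B$ is prime.

Let $D=B_{2i+1}$, and let $\chi_j\colon D\to K$ be the algebra homomorphism
with $\chi_j(e_j)=1$. Take $0\neq a\in De_j$. If $u\in D$ and $au=0$, then
$a(e_jue_j)=0$. So $e_jue_j$ is not invertible in the local ring $e_jDe_j$,
and $\chi_j(u)=0$. Hence there is $f\in D^*$ with $f(au)=\chi_j(u)$ for all
$u\in D$, that is, $fa=\chi_j$. Thus all nonzero elements of $De_j$ have the
common nonzero left multiple $\chi_j$ in $B_{2i+2}$. Therefore each
$\widehat Be_j$ is uniform and $\ud\widehat B=n$.

(3) We may assume that $d=\dim_KB$ is finite. It suffices to prove the bound
for $C=B_{2i+2}=D\ltimes D^*$. Put $I=I_{2i+2}=I_{2i+1}\oplus D^*$ and
$W=\rann_C(I)$. Let $a+f\in W$, with $a\in D$ and $f\in D^*$. Then $D^*a=0$,
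so $a=0$. Further $I_{2i+1}f=0$, so $f$ vanishes on $I_{2i+1}$. Hence
$\dim_KW\leq d$.

Now $I[x]$ is a nilpotent ideal of $C[x;\si,\de]$. Its right annihilator is an
essential left ideal and is contained in $W[x]$. Suppose that nonzero elements
$f_1,\dots,f_k$ of this left ideal, of degree at most $h$, generate
independent left ideals. For every $t$, the elements $x^sf_j$ with
$0\leq s\leq t$ and $1\leq j\leq k$ are linearly independent over $K$. They
lie in $W[x]$ and have degree at most $t+h$. So $k(t+1)\leq d(t+h+1)$ for all
$t$, and $k\leq d$.
\end{proof}

For an algebra $N$ without unity and a set $\Omega$, let $M_\Omega(N)$ be the
algebra of $\Omega\times\Omega$ matrices over $N$ with finitely many nonzero
entries. We write $M_\infty(N)$ for $M_{\mathbb N}(N)$. The following proof
uses the standard ultralimit construction of model theory.

\begin{prop}\label{self}
There is a $K$-algebra $N$ without unity such that:
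\begin{enumerate}
\item $uNv\neq0$ and $Nu\cap Nv\neq0$ for all nonzero $u,v$ in the algebra
$K\oplus N$ obtained by adjoining a unity.
\item There is an injective algebra homomorphism
$\theta\colon M_\infty(N)\to N$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J$ be the algebra of strictly upper triangular matrices in $M_\infty(K)$.
It is locally nilpotent. Every finite dimensional nilpotent algebra $F$ embeds
in $J$, by means of its action on $K\oplus F$. Apply Proposition \ref{hull} to
$K\oplus J$, with $\si=\mathrm{id}$ and $\de=0$. We obtain a prime algebra
$K\oplus N_0$ of uniform dimension one, where $N_0\supseteq J$ is a locally
nilpotent ideal. So $N_0$ satisfies (1).

Let $\Lambda$ be the set of finitely generated subalgebras of $M_\infty(N_0)$.
Each $F\in\Lambda$ is nilpotent and finite dimensional, so there is an
embedding $\psi_F\colon F\to N_0$. Choose an ultrafilter $\mathcal U$ on
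$\Lambda$ which contains the sets $\{F\mid a\in F\}$ for all
$a\in M_\infty(N_0)$. For a $K$-algebra $X$, let $X'=X^\Lambda/\mathcal U$ be
its ultrapower, and embed $X$ in $X'$ diagonally. An embedding
$\psi\colon X_1\to X_2$ extends coordinatewise to an embedding
$\psi'\colon X_1'\to X_2'$. There is also a natural embedding
$M_\infty(X')\to M_\infty(X)'$, which is the identity on $M_\infty(X)$.
Property (1) passes from $X$ to $X'$, since the required elements can be
chosen coordinatewise.

Put $N_{i+1}=N_i'$ and $N=\bigcup_iN_i$. Then $N$ satisfies (1). Sending $a$
to the class of $(\psi_F(a))_F$, with $\psi_F(a)=0$ for $a\notin F$, defines
an embedding $\theta_0\colon M_\infty(N_0)\to N_1$. Given an embedding
$\theta_i\colon M_\infty(N_i)\to N_{i+1}$, let $\theta_{i+1}$ be the composite
$$M_\infty(N_i')\longrightarrow M_\infty(N_i)'
\stackrel{\theta_i'}{\longrightarrow}N_{i+1}'=N_{i+2}.$$
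It is an embedding which extends $\theta_i$. The union of the $\theta_i$ is
the required map $\theta$.
\end{proof}

\section{Main Results}

We start with an inequality which needs no assumption on $R$. Its proof
compares the sizes of spaces of polynomials of bounded degree. Lorensen and
\"Oinert \cite{LO} use a count of this type for the strong rank condition, and
a related result on reduced ranks of noetherian rings is in \cite{BG}.

\begin{theorem}\label{length}
For every ring $R$ we have $\ell(S)\leq\ell(R)$. In particular, if $\ell(R)$
is finite, then $S$ is left Goldie and $\ud S\leq\ell(R)$.
\end{theorem}
\begin{proof}
Let $M_1\subset\dots\subset M_k$, with maps $\varphi_i\colon M_i\to S$, be a
flag in $S$. Choose $f_i\in M_i$ with $g_i=\varphi_i(f_i)\neq0$. Let $b_i$ be
the leading coefficient of $g_i$, and let $d=\max_i\deg f_i$. Fix $t\geq0$.
For $1\leq i\leq k$ and $0\leq s\leq t$ put
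$$M_{i,s}=\sum_{h<i}\sum_{j\leq t}Rx^jf_h+\sum_{j\leq s}Rx^jf_i\subseteq M_i.$$
In the lexicographic order these $R$-modules form a chain. Define
$M_{i,s}\to R$ by sending $f$ to the coefficient of $x^{s+\deg g_i}$ in
$\varphi_i(f)$. This map is $R$-linear, vanishes on the preceding term of the
chain, and sends $x^sf_i$ to $\si^s(b_i)\neq0$. So we have a flag of length
$k(t+1)$ in the $R$-module of polynomials of degree at most $t+d$, which is
free of rank $t+d+1$. By Lemma \ref{flags}(1),
$$k(t+1)\leq(t+d+1)\,\ell(R).$$
Since $t$ is arbitrary, $k\leq\ell(R)$. The last assertion follows from Lemma
\ref{flags}(2).
\end{proof}

By Lemma \ref{flags}, a left nonsingular ring is left Goldie as soon as its
uniform dimension is finite. We can now remove semiprimeness from the theorem
of Leroy and Matczuk.

\begin{theorem}\label{main}
Let $R$ be a left nonsingular left Goldie ring. Then:
\begin{enumerate}
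\item $S$ is a left nonsingular left Goldie ring. It is semiprime if and only
if $R$ is semiprime.
\item For every essential left ideal $I$ of $R$,
$$\ud A\leq\ud S\leq\ud R\si(I)\leq\ud R.$$
\item The following conditions are equivalent:
\begin{enumerate}
\item $\ud S=\ud R$.
\item $R\si(I)$ is essential for every essential left ideal $I$ of $R$.
\item $\ud A=\ud R$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
Put $n=\ud R$, and let $H$, $Y$ and $c$ be as in Proposition \ref{structure}.
Then $H[x]$ and $Y[x]$ are ideals of $S$ with $H[x]Y[x]=0$. The ring
$\bar S=S/H[x]=(R/H)[x;\si,\de]$ is semiprime left Goldie by Proposition
\ref{known}(1).

(1) By Theorem \ref{length} and Lemma \ref{flags}(3), $\ell(S)\leq n$ and $S$
is left Goldie.

Let $f\in S\setminus H[x]$, and let $ax^j$ be the highest term of $f$ with
$a\notin H$. The coefficient of $x^j$ in $fc$ is $a\si^j(c)$. It is nonzero,
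because $\si^j(c)$ is regular modulo $H$ by Proposition \ref{known}(3). Hence
$\lann_S(c)=H[x]$ and $Sc\simeq\bar S$ as $S$-modules.

Let $z\in Z(S)$. Then $L=Sc\cap\lann_S(z)$ is essential in $Sc$. An essential
left ideal of $\bar S$ contains a regular element, so $L$ contains a copy of
$Sc$. Since $Sc/L\simeq Scz$, we get
$$\ell_S(Sc)=\ell_S(L)+\ell_S(Scz)\geq\ell_S(Sc)+\ell_S(Scz).$$
These numbers are finite, so $cz=0$. As $Z(S)$ is an ideal, it follows that
$cRz=0$. Thus all coefficients of $z$ lie in $\rann_R(cR)=0$, and $S$ is left
nonsingular.

The ideal $(H\cap Y)[x]$ has square zero. So, if $S$ is semiprime, then
$H\cap Y=0$. As $Y$ is essential, $H=0$ and $R$ is semiprime. The converse is
Proposition \ref{known}(1).

(2) Let $\C$ be the set of regular elements of $R/H$. Put $Q=Q(R/H)$ and
$T=\C^{-1}\bar S=Q[x;\si,\de]$. The $\bar S$-module $Y[x]$ is
$\C$-torsion-free, so it embeds in the $T$-module
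$$M=\C^{-1}Y[x]=\bigoplus_{j\geq0}Vx^j,\qquad\mbox{where } V=\C^{-1}Y.$$
Since $\rann_R(Y)=0$, the ideal $Y[x]$ is an essential left ideal of $S$.
Therefore
$$\ud S=\ud{}_TM\qquad\mbox{and}\qquad\len{}_QV=\ud Y=n.$$
For $v=b^{-1}y\in V$, with $b\in\C$ and $y\in Y$, the element $x\cdot vx^j$
has degree $j+1$ and leading coefficient $\si(b)^{-1}\si(y)$. We denote this
coefficient by $\si(v)$. The map $\si\colon V\to V$ is additive and injective,
and $\si(av)=\si(a)\si(v)$ for $a\in Q$.

A complete set of orthogonal primitive idempotents of $Q$ is mapped by $\si$
to the same number of nonzero orthogonal idempotents. So $\si$ takes primitive
idempotents to primitive idempotents. Also, a nonzero element $w$ of a
$Q$-module generates a simple module if and only if $w=ew$ for some primitive
idempotent $e$. In particular, if $v\in V$ and $Qv$ is simple, then so is
$Q\si(v)$.

{\em Lower bound.} Let $v_1,\dots,v_m$ be nonzero elements generating
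independent left ideals of $A$. Applying a power of $\si$ and then multiplying
on the left by elements of $R$, we may assume that $v_i\in Y$ and that $Rv_i$
is uniform. Then $Qv_i$ is simple, and $v_i=e_iv_i$ with $e_i$ primitive. For
each $j$, the left ideals $R\si^j(v_1),\dots,R\si^j(v_m)$ are independent,
hence so are the submodules $Q\si^j(v_i)$ of $V$.

A nonzero element of $Tv_i$ has the form $gv_i$ with $0\neq g=ge_i\in T$. If
$ax^j$ is the leading term of $g$, then $a=a\si^j(e_i)$. The map
$Q\si^j(e_i)\to Q\si^j(v_i)$, $q\mapsto q\si^j(v_i)$, is an isomorphism of
simple modules. So $gv_i$ has degree $j$, and its leading coefficient
$a\si^j(v_i)$ lies in $Q\si^j(v_i)$. Comparing terms of highest degree, we see
that the modules $Tv_i$ are independent. Thus $\ud A\leq\ud S$.

{\em Upper bound.} Put $r=\len Q\si(V)$. Let $f_1,\dots,f_k$ be nonzero
elements of $M$, of degree at most $d$, which generate independent
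$T$-submodules. Define $Q$-modules
$$U_0=\bigoplus_{j\leq d}Vx^j,\qquad U_{t+1}=U_t+QxU_t.$$
Then $U_1/U_0\simeq Q\si(V)$ has length $r$. Suppose that $U_t/U_{t-1}$ has
length at most $r$. Write $U_t=U_{t-1}+\sum_{i=1}^rQw_i$, where $w_i=e_iw_i$
for some primitive idempotents $e_i$. For $a\in Q$ we have
$$xaw_i=xae_iw_i\equiv\si(a)\si(e_i)xw_i\pmod{U_t}.$$
Hence $U_{t+1}=U_t+\sum_{i=1}^rQ\si(e_i)xw_i$, and $U_{t+1}/U_t$ also has
length at most $r$. By induction, $\len U_t\leq n(d+1)+rt$.

On the other hand, $U_t$ contains the direct sum of the $k$ modules
$\sum_{s\leq t}Qx^sf_i$. Each of them has length at least $t+1$, because
$\deg x^sf_i=s+\deg f_i$. So $k(t+1)\leq n(d+1)+rt$ for all $t$. This gives
$k\leq r$, that is, $\ud S\leq r$.

Finally, let $I$ be an essential left ideal of $R$. Then $Q(I\cap Y)=V$, and
so $Q\si(V)=\C^{-1}R\si(I\cap Y)$. Thus
$r=\ud R\si(I\cap Y)\leq\ud R\si(I)$.

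(3) The implications (c) $\Rightarrow$ (a) $\Rightarrow$ (b) follow from (2).
Assume (b). Taking $I=Y$ we get $Q\si(V)=V$, and hence $Q\si^j(V)=V$ for all
$j$. Choose $v_1,\dots,v_n\in Y$ such that $V$ is the direct sum of the simple
modules $Qv_i$. For each $j$, the $n$ simple modules $Q\si^j(v_i)$ span $V$,
so they are independent. Any relation $\sum a_iv_i=0$ in $A$ is carried into
$R$ by a power of $\si$, and therefore all $a_iv_i$ are zero. So $\ud A\geq n$,
and (c) follows from (2).
\end{proof}

Condition (b) is obvious when $\si$ is onto. It also holds when $R$ is
semiprime, since $I$ then contains a regular element, whose image under $\si$
is regular. So the equalities $\ud S=\ud R=\ud A$ of \cite[Theorem 3.4]{LM}
are a special case of the theorem. By induction we also obtain:

\begin{corollary}
Let $R$ be left nonsingular left Goldie. Then every iterated Ore extension
$R[x_1;\si_1,\de_1]\cdots[x_k;\si_k,\de_k]$ with injective $\si_i$ is left
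nonsingular left Goldie, and its uniform dimension is at most $\ud R$.
\end{corollary}

A left nonsingular ring of uniform dimension one is a domain. Hence, in
Theorem \ref{main}, $\ud S=1$ forces $\ud R=1$. The next example shows that
every other drop of dimension occurs, and that $\ud S$ can depend on $\de$
when the conditions in (3) fail.

\begin{example}
Let $n\geq2$, let $k$ be a field and $K=k(z)$. Let $\si$ be the
$k$-endomorphism of $K$ with $\si(z)=z^n$, and let $W$ be a $K$-space with
basis $w_1,\dots,w_{n-1}$. The ring
$$R=\begin{pmatrix}K&W\\0&k\end{pmatrix}$$
is left artinian. Its left socle is the first row $I$, and $\rann_R(I)=0$. So
$R$ is left nonsingular and $\ud R=n$. An injective $\si$-semilinear map
$\si\colon W\to W$ defines an injective endomorphism of $R$. Any
$\si$-semilinear map $\de\colon W\to W$ defines a $\si$-derivation of $R$
which vanishes on the diagonal.

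(1) Let $2\leq m\leq n$. Put $\si(w_i)=w_i$ for $i<m$ and
$\si(w_i)=z^{i-m+1}w_{m-1}$ for $i\geq m$. This map is injective, since
$1,z,\dots,z^{n-1}$ are linearly independent over $\si(K)$. We have
$\ud R\si(I)=m$. The elements $e_{11},w_1,\dots,w_{m-1}$ are fixed by $\si$
and generate independent left ideals, so $\ud A\geq m$. By Theorem
\ref{main}(2), $\ud S=m$ for every $\de$.

(2) Let $n=4$ and $\si(w_1)=w_1$, $\si(w_2)=w_3$, $\si(w_3)=zw_1$. Then
$\ud R\si(I)=3$ and $\ud R\si^2(I)=2$. Since $A$ is also the Jordan extension
for $\si^2$, the argument of (1) gives $\ud R[x;\si]=\ud A=2$. Now put
$\de(w_1)=\de(w_2)=0$ and $\de(w_3)=w_2$. Modulo $Sw_1=(Kw_1)[x]$, the
elements $w_2,xw_2,x^2w_2,\dots$ are $w_2,w_3x,w_2x,w_3x^2,\dots$, which are
linearly independent over $K$. So $Se_{11}$, $Sw_1$ and $Sw_2$ are
independent, and $\ud S=3$.
\end{example}

The count used in Theorem \ref{length} also applies to orders in artinian
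rings, which may be singular. The idea of inverting monic polynomials goes
back to Resco, Small and Stafford \cite{RSS}. For related embedding theorems
see \cite{BS}.

\begin{theorem}\label{artinian}
Suppose that $R$ has a left artinian classical left quotient ring. Then so
does $S$, and $\len Q(S)\leq\len Q(R)$.
\end{theorem}
\begin{proof}
Put $Q=Q(R)$. By Proposition \ref{known}(3), $T=Q[x;\si,\de]$ is the
localization of $S$ at the set $\C$ of regular elements of $R$. The monic
polynomials of $T$ form a multiplicative set $\mathcal M$, and they are
regular since $\si$ is injective. Let $f\in\mathcal M$ and $g\in T$. The
$Q$-module $T/Tf$ is noetherian, so some $x^sg$ lies in
$Tf+\sum_{j<s}Qx^jg$. Thus $hg\in Tf$ for some $h\in\mathcal M$, and
$\mathcal M$ is a left Ore set. Put $\widetilde T=\mathcal M^{-1}T$.

Let $L_0\subsetneq\dots\subsetneq L_k$ be left ideals of $\widetilde T$.
Choose $f_i\in T\cap(L_i\setminus L_{i-1})$, and let $d=\max_i\deg f_i$. Monic
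polynomials are units of $\widetilde T$, so
$x^sf_i\notin L_{i-1}+\sum_{j<s}Qx^jf_i$ for all $s$. Hence each of the
elements $x^sf_i$, $0\leq s\leq t$, taken in the lexicographic order of
$(i,s)$, lies outside the $Q$-span of its predecessors. This gives
$k(t+1)\leq(t+d+1)\len Q$ for all $t$. So $\widetilde T$ is left artinian, of
length at most $\len Q$.

Let $h^{-1}g\in\widetilde T$, and choose $b\in\C$ with $bh,bg\in S$. Then
$h^{-1}g=(bh)^{-1}(bg)$, and $bh$ is regular in $S$. It follows that a regular
element of $S$ has zero left annihilator in $\widetilde T$, and so is a unit
of this left artinian ring. Therefore $\widetilde T=Q(S)$.
\end{proof}

We turn to Mushrub's question. In \cite{Mu} he showed that $\ud R[x;\si]$ can
be smaller than $\ud R$ when $R$ is not semiprime, and when $R$ is a domain of
infinite uniform dimension. It is also well known that a derivation can raise
the dimension of a non-semiprime ring, such as $K[z]/(z^p)$ in characteristic
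$p$. Our last theorem shows that primeness and finiteness of $\ud R$ together
impose no restriction in either direction.

\begin{theorem}\label{pairs}
Let $m,n\in\{1,2,\dots\}\cup\{\infty\}$. Then:
\begin{enumerate}
\item There is a prime ring $R$ with an injective endomorphism $\si$ such that
$\ud R=n$ and $\ud R[x;\si]=m$ if and only if $m\leq n$.
\item There is a prime ring $R$ with an automorphism $\si$ and a
$\si$-derivation $\de$ such that $\ud R=n$ and $\ud R[x;\si,\de]=m$ if and
only if $m\geq n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary. In (1), $A$ is an ascending union of copies of
$R$, so $\ud R[x;\si]=\ud A\leq\ud R$. In (2), $S$ is a free right $R$-module,
so independent left ideals of $R$ generate independent left ideals of $S$. The
case $m=n=\infty$ is realized by a free algebra on two generators, with
$\si=\mathrm{id}$ and $\de=0$. We construct the remaining examples.

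(1) Let $m\leq n$, with $m$ finite. Take $N$ and $\theta$ from Proposition
\ref{self}. Let $\Omega$ be a set with $n$ elements, countable if $n=\infty$,
and split it into nonempty subsets $\Omega_1,\dots,\Omega_m$. Let $e_i$ be the
diagonal matrix given by the characteristic function of $\Omega_i$, and let
$E_{\alpha\beta}$ be the matrix units. Consider the ring
$$R=Ke_1\oplus\dots\oplus Ke_m\oplus M_\Omega(N)$$
of matrices over $K\oplus N$.

Suppose that $r,s\in R$ have nonzero entries $r_{\alpha\beta}$ and
$s_{\gamma\varepsilon}$. Then $r(aE_{\beta\gamma})s$ has the entry
$r_{\alpha\beta}as_{\gamma\varepsilon}$, which is nonzero for a suitable
$a\in N$. So $R$ is prime.

Let $L_\beta$ be the left ideal of matrices in $M_\Omega(N)$ which vanish
outside column $\beta$. Suppose that $r,s\in L_\beta$ have nonzero entries
$r_{\alpha\beta}$ and $s_{\gamma\beta}$. Choose $a,b\in N$ with
$ar_{\alpha\beta}=bs_{\gamma\beta}\neq0$. Then
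$(aE_{\beta\alpha})r=(bE_{\beta\gamma})s\neq0$, so $L_\beta$ is uniform. The
direct sum of the $L_\beta$ is a nonzero ideal of the prime ring $R$, hence is
essential. Thus $\ud R=n$.

The same argument, with $n=m$, shows that
$$C=KE_{11}\oplus\dots\oplus KE_{mm}\oplus M_m(N)$$
has uniform dimension $m$. We embed $C$ and $R$ in each other. Choose
$\omega_i\in\Omega_i$, and define $\iota\colon C\to R$ by $\iota(E_{ii})=e_i$
and $\iota(aE_{ij})=aE_{\omega_i\omega_j}$ for $a\in N$. Next, identify each
$\Omega_i$ with a subset of $\{i\}\times\mathbb N$. Then
$M_\Omega(N)\subseteq M_m(M_\infty(N))$, and we define $\pi\colon R\to C$ by
$$\pi\Bigl(\sum_i\lambda_ie_i+(X_{ij})\Bigr)
=\sum_i\lambda_iE_{ii}+(\theta(X_{ij})),$$
where $\lambda_i\in K$ and $X_{ij}\in M_\infty(N)$. Both maps are injective
homomorphisms of rings with unity.

Put $\si=\iota\pi$. Since $\si(R)\subseteq\iota(C)\subseteq R$, the Jordan
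extension $A$ is the ascending union of the rings
$\si^{-j}(\iota(C))\simeq C$. Hence $\ud A\leq m$. As $A$ contains the
orthogonal idempotents $e_1,\dots,e_m$, equality holds. By Proposition
\ref{known}(2), $\ud R[x;\si]=m$.

(2) Let $n\leq m$, with $n$ finite, and put $k=m-n+1$. We first define an
algebra $D$ with basis $v_i$, $0\leq i<k$.

If $k$ is finite, let $K=\mathbb C$, let $q$ be a primitive $k$-th root of
unity, and put $[i]=1+q+\dots+q^{i-1}$. Let $D=K[z]/(z^k)$, with $\si(z)=qz$
and $\de(z^i)=[i]z^{i-1}$. This is a $\si$-derivation, since $[k]=0$ for
$k>1$. Put $v_i=z^i/([1]\cdots[i])$.

If $k=\infty$, let $K=\mathbb F_p$, and let $D$ be the divided power algebra,
in which $v_iv_j=\binom{i+j}{i}v_{i+j}$. Let $\si=\mathrm{id}$, and let $\de$
be the derivation with $\de(v_0)=0$ and $\de(v_i)=v_{i-1}$ for $i>0$.

In both cases $v_0=1$, $\de(v_i)=v_{i-1}$ for $i>0$, and the $v_i$ with $i>0$
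span a locally nilpotent ideal. Let $h=k$ in the first case, and let $h$ be
any power of $p$ in the second. The span $D_h$ of $v_0,\dots,v_{h-1}$ is a
subalgebra, stable under $\si$ and $\de$. The ring $D_h[x;\si,\de]$ is graded
by $\deg v_i=i$ and $\deg x=-1$. Its component $G$ of degree zero has the
basis $v_ix^i$, $0\leq i<h$.

The ring $D_h[x;\si,\de]$ acts on $D_h$, with $x$ acting as $\de$. The element
$v_ix^i$ multiplies $v_j$ by a scalar, which is $0$ for $j<i$ and $1$ for
$j=i$. So the resulting homomorphism $G\to K^h$ has a unitriangular matrix and
is an isomorphism. Hence $D[x;\si,\de]$ contains $h$ nonzero orthogonal
idempotents.

Now let $B=D\times K^{n-1}$, with $\si=\mathrm{id}$ and $\de=0$ on $K^{n-1}$.
Let $R=\widehat B$ be given by Proposition \ref{hull}. Then $R$ is prime,
$\ud R=n$ and $\ud S\leq\dim_KB=m$. The subring
$B[x;\si,\de]=D[x;\si,\de]\times K[x]^{n-1}$ of $S$ contains $h+n-1$ nonzero
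orthogonal idempotents. Therefore $\ud S=m$.
\end{proof}

The smallest counterexample to Mushrub's question given by the proof is the
prime ring $R=K\oplus M_2(N)$ with $\si(\lambda+X)=\lambda+\theta(X)E_{11}$.
Here $\ud R=2$ and $\ud R[x;\si]=1$. At the other extreme, the case $n=1$,
$m=\infty$ gives a prime ring of uniform dimension one with an ordinary
derivation $\de$ such that $R[x;\de]$ has infinite uniform dimension.

\begin{thebibliography}{99}

\bibitem{BG} A. D. Bell, K. R. Goodearl, \emph{Uniform rank over differential
operator rings and Poincar\'e--Birkhoff--Witt extensions}, Pacific J. Math.
131 (1988), 13--37.

\bibitem{BS} W. D. Blair, L. W. Small, \emph{Embedding differential and skew
polynomial rings into Artinian rings}, Proc. Amer. Math. Soc. 109 (1990),
881--886.

\bibitem{Br} K. A. Brown, \emph{The singular ideals of group rings}, Quart. J.
Math. Oxford (2) 28 (1977), 41--60.

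\bibitem{Gr} P. Grzeszczuk, \emph{Goldie dimension of differential operator
rings}, Comm. Algebra 16 (1988), 689--701.

\bibitem{Ja} A. V. Jategaonkar, \emph{Skew polynomial rings over orders in
Artinian rings}, J. Algebra 21 (1972), 51--59.

\bibitem{Jo} D. A. Jordan, \emph{Bijective extensions of injective ring
endomorphisms}, J. London Math. Soc. (2) 25 (1982), 435--448.

\bibitem{Ke} J. W. Kerr, \emph{The polynomial ring over a Goldie ring need not
be a Goldie ring}, J. Algebra 134 (1990), 344--352.

\bibitem{La} C. Lanski, \emph{Nil subrings of Goldie rings are nilpotent},
Canad. J. Math. 21 (1969), 904--907.

\bibitem{Law} J. Lawrence, \emph{A singular primitive ring}, Proc. Amer. Math.
Soc. 45 (1974), 59--62.

\bibitem{LM1} A. Leroy, J. Matczuk, \emph{On induced modules over Ore
extensions}, Comm. Algebra 32 (2004), 2743--2766.

\bibitem{LM} A. Leroy, J. Matczuk, \emph{Goldie conditions for Ore extensions
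over semiprime rings}, arXiv:math/0411619.

\bibitem{LO} K. Lorensen, J. \"Oinert, \emph{The rank condition and strong
rank conditions for Ore extensions}, arXiv:2505.21030.

\bibitem{Ma} J. Matczuk, \emph{Goldie rank of Ore extensions}, Comm. Algebra
23 (1995), 1455--1471.

\bibitem{MR} J. C. McConnell, J. C. Robson, \emph{Noncommutative Noetherian
Rings}, Wiley, 1987.

\bibitem{Mu} V. A. Mushrub, \emph{On the uniform dimension of skew polynomial
rings in many variables}, Fundam. Prikl. Mat. 7 (2001), 1107--1121.

\bibitem{Ng} B. Nguefack, \emph{On the uniform dimension of subextensions in
skew polynomial rings}, arXiv:2602.03475.

\bibitem{RSS} R. Resco, L. W. Small, J. T. Stafford, \emph{Krull and global
dimensions of semiprime Noetherian PI-rings}, Trans. Amer. Math. Soc. 274
(1982), 285--295.

\bibitem{Sh} R. C. Shock, \emph{Polynomial rings over finite dimensional
rings}, Pacific J. Math. 42 (1972), 251--257.

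\end{thebibliography}
\end{document}
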